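# A short proof that every compact group is the outer automorphism group of a II₁ factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falguières and Vaes proved that every compact second countable group is the outer automorphism group of a II₁ factor. We give a short proof, using an explicit crossed product by $\mathrm{SL}_3(\mathbb Z)$. Beyond the basic theory of II₁ factors, the only operator algebraic result we quote is Popa's intertwining criterion. The main step, that every automorphism is group-like up to unitary conjugacy, reduces to a $2\times2$ linear system.

## 1. Introduction

**Theorem 1** (Falguières–Vaes [FV, Theorem 2.3]). *For every compact second countable group $G$ there is a II₁ factor $M$ with $\operatorname{Out}(M)\cong G$.*

The factor constructed below is full and has separable predual. The isomorphism is one of topological groups, and it lifts to a continuous action of $G$ on $M$.

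### Previous proofs

The abelian case is due to Ioana, Peterson and Popa [IPP]. I know of three proofs of the general case.

* The proof in [FV] uses the structure theory of amalgamated free products from [IPP], a Baire category theorem on freeness in the fusion algebra of the hyperfinite factor, and a Kurosh theorem for fusion algebras.
* Deprez [De] gave explicit examples, combining [IPP] with Popa's cocycle superrigidity theorem. He realized every *centralizer group*, that is, the centralizer of any probability measure preserving (pmp) action of a countable group.
* Popa and Vaes [PV2, Proposition 8.5] gave a more direct proof of Deprez's result. It rests on their classification of embeddings between left-right Bernoulli crossed products. That classification uses several earlier rigidity theorems and an extension of the height theorem of [IPV].

Vaes [V] later showed that all locally compact second countable groups are centralizer groups. Novac and Vaes [NV] proved a type III₁ analogue, using co-induction and cocycle superrigidity.

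### The construction

Let $\Gamma=\mathrm{SL}_3(\mathbb Z)$, and let $\Lambda<\Gamma$ be generated by
$$a=\begin{pmatrix}1&2&0\\0&1&1\\0&0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0&2\\2&1&0\\0&0&1\end{pmatrix}.$$
By (Q4) below, $\Lambda$ is free on $a,b$. Put $I=\Gamma/\Lambda$, let $o\in I$ be the trivial coset, and let $\Gamma_i$ be the stabilizer of $i\in I$.

Given a pmp action of $\Lambda$ on a standard probability space $Y$, the *co-induced action* is the left translation action of $\Gamma$ on
$$\{\omega:\Gamma\to Y\mid \omega(g\lambda)=\lambda^{-1}\omega(g)\text{ for }g\in\Gamma,\ \lambda\in\Lambda\}\cong Y^I,$$
with the product measure. Write $A(Y)=L^\infty(Y^I)$ and $M(Y)=A(Y)\rtimes\Gamma$.

Let $\operatorname{Aut}_\Lambda(Y)$ be the group of pmp automorphisms of $Y$ commuting with $\Lambda$, with the weak topology. Each $T\in\operatorname{Aut}_\Lambda(Y)$ acts by $\omega\mapsto T\circ\omega$. This gives an automorphism $\beta_T$ of $M(Y)$ that fixes $L\Gamma$ pointwise. The homomorphism $T\mapsto\beta_T$ is continuous for pointwise $\|\cdot\|_2$-convergence, as one sees on functions of a single coordinate.

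**Theorem 2.** *Let $\Lambda\curvearrowright Z$ be an ergodic pmp action with nontrivial kernel. Let $Y=Z\sqcup\{*\}$, where $Z$ has mass $2/3$ and $*$ is a fixed point of mass $1/3$. Then $M=M(Y)$ is a full II₁ factor with separable predual, and $T\mapsto\beta_T$ induces an isomorphism of topological groups*
$$\operatorname{Aut}_\Lambda(Z)=\operatorname{Aut}_\Lambda(Y)\longrightarrow\operatorname{Out}(M).$$

The two centralizers agree because $\{*\}$ is the only invariant set of measure $1/3$.

### What is new

The new contributions are these examples and the argument in Lemma 8 and Step 3 of Section 5. Once an automorphism preserves $L\Gamma$ and $L\Lambda$, it fixes a certain two-valued function $e$. The translates of $e$ commute, and a computation with Fourier coefficients turns this fact into the conclusion that the automorphism is group-like.

As a result, the proof needs no amalgamated free products, fusion algebras, Baire category, conjugacy of Cartan subalgebras, cocycle superrigidity or height theorem. It also uses no description of $\operatorname{Aut}(L\Gamma)$. It gives all centralizer groups too (Section 6). Our factors are built differently from those of [FV], and we make no claim about theirs.

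The other ideas are known, and we prove the cases we need. Playing property (T) against a deformation, and controlling intertwiners by mixing, are due to Popa [P]. Deformations over arbitrary base spaces go back to Ioana [I]. Lemma 5 is the argument of Connes and Jones [CJ]. Base spaces with unequal weights appear in [PV1]. The route through centralizers and co-induction follows [De, PV2, NV].

### Quoted results

**(Q1)** [P, Theorem 2.1 and Corollary 2.3]. Let $(N,\tau)$ be a tracial von Neumann algebra with separable predual. Let $R\subset N$ and $Q\subset pNp$ be von Neumann subalgebras, where $p\neq0$ is a projection. Exactly one of the following holds.

* There are a normal, possibly non-unital, $*$-homomorphism $\psi:Q\to M_m(R)$ and a nonzero row $z\in M_{1,m}(pN)$ with $xz=z\psi(x)$ for all $x\in Q$. We then write $Q\prec_NR$.
* There are unitaries $w_n\in Q$ with $\|E_R(x^*w_ny)\|_2\to0$ for all $x,y\in N$.

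The remaining inputs are classical group theory.

**(Q2)** The group $\Gamma$ has property (T) [BHV]: there are a finite set $F\subset\Gamma$ and $c>0$ such that, in any unitary representation, each vector $\xi$ is within $c\max_{g\in F}\|g\xi-\xi\|$ of an invariant vector. Also, $\Gamma$ is perfect. Every automorphism of $\Gamma$ is inner, or inner composed with the inverse transpose [HR].

**(Q3)** For $0<\rho<1$, the function $\lambda\mapsto\rho^{|\lambda|}$ on a free group is positive definite, where $|\lambda|$ is the word length [H].

**(Q4)** The matrices $\bar a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\bar b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a group $S$. The kernel of $\mathrm{GL}_2(\mathbb Z)\to\mathrm{GL}_2(\mathbb Z/2)$ is $S\cdot\{\operatorname{diag}(\pm1,\pm1)\}$. Every unipotent element of $S$ is conjugate in $S$ to a power of $\bar a$, $\bar b$ or $(\bar a\bar b^{-1})^2$. This is the standard description of the level two congruence group and its three cusps.

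**(Q5)** If a group acts on a set with all orbits infinite, then every finite subset $F$ has a translate disjoint from $F$ [N].

## 2. Theorem 2 implies Theorem 1

Let $Z=G^{\mathbb Z}$, with Haar measure. Choose a sequence $(g_m)_{m\ge1}$ in $G$ that takes each value in a countable dense set infinitely often. Let $\kappa\in Z$ have entry $g_m$ at position $2^m$, and entry $1$ elsewhere. Let $a$ act on $Z$ by the shift, and $b$ by left multiplication by $\kappa$.

Since $\kappa$ is supported on even positions, the commutator $[b,aba^{-1}]\ne1$ acts trivially.

The gaps between the positions $2^m$ tend to infinity. Hence every element of $Z$ supported at a single position is a limit of shifts of $\kappa$. So the image of $\Lambda$ contains the left translations by a dense subgroup of $Z$, and these act ergodically.

If $T\in\operatorname{Aut}_\Lambda(Z)$, then $z\mapsto z^{-1}T(z)$ is invariant under these translations. Thus $T(z)=z\gamma$ for some $\gamma\in Z$. Such a map commutes with the shift exactly when $\gamma$ is a constant sequence. This gives a continuous bijective homomorphism $G\to\operatorname{Aut}_\Lambda(Z)$, which is a homeomorphism by compactness. Now apply Theorem 2. ∎

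## 3. The subgroup $\Lambda$

**Lemma 3.** *Let $\Sigma$ be a nontrivial normal subgroup of $\Lambda$.*

1. *All $\Sigma$-orbits in $I\setminus\{o\}$ are infinite, and so are all $\Sigma$-conjugacy classes in $\Gamma\setminus\{1\}$.*
2. *There is $k\in\Gamma$ with $\Lambda\cap k\Lambda k^{-1}=\{1\}$.*
3. *Every automorphism of $\Gamma$ that maps $\Lambda$ onto itself is inner.*

*Proof.* Let $\mathrm{Aff}<\mathrm{GL}_3(\mathbb Z)$ consist of the matrices with last row $(0,0,1)$, viewed also as affine maps of $\mathbb Q^2$. Let $\ell:\mathrm{Aff}\to\mathrm{GL}_2(\mathbb Z)$ be the linear part. It maps $\Lambda$ isomorphically onto $S$.

If $H<\Lambda$ is nonabelian, then $\ell(H)$ is not solvable, so it preserves no line. This has two consequences.

* (i) The only $H$-invariant plane in $\mathbb Q^3$ is $V=\mathbb Q^2\times0$, since another would meet $V$ in an invariant line.
* (ii) A translation $t$ with $tHt^{-1}\subset\Lambda$ is trivial. Indeed, $t$ commutes with $H$ because $\ell$ is injective on $\Lambda$, so $\ell(H)$ fixes the translation vector.

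Call $u\in\mathrm{Aff}$ *parabolic* if $\ell(u)$ is unipotent and not $1$. Such a $u$ is conjugate in $\mathrm{Aff}$ to a unipotent upper triangular matrix with superdiagonal $(x,y)$, where $x\ne0$. Put $r(u)=|y/x|$. This is a well-defined conjugacy invariant, because $|x|$ and $|xy|$ are the greatest common divisors of the entries of $\ell(u)-1$ and of $(u-1)^2$. We have $r(u^n)=r(u)$ for $n\ne0$, and
$$r(a)=\tfrac12,\qquad r(b)=1,\qquad r\big((ab^{-1})^2\big)=0.\tag{1}$$
For the last value, note that $-1$ is the only eigenvalue of $\ell(ab^{-1})$. So $ab^{-1}$ fixes a point of $\mathbb Q^2$, which forces $y=0$.

*Proof of 1.* Finite index subgroups of $\Sigma$ are nonabelian, so their centralizers in the free group $\Lambda$ are trivial. Both assertions therefore follow from this claim:

> If $H<\Sigma$ has finite index, $g\in\mathrm{GL}_3(\mathbb Z)$ and $gHg^{-1}\subset\Lambda$, then $g\in\pm\Lambda$.

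By (i) we have $gV=V$. After a change of sign, $g\in\mathrm{Aff}$.

Let $s\in\Lambda$. Since $S$ has finite index in $\mathrm{GL}_2(\mathbb Z)$, there is $n\ge1$ with $gs^ng^{-1}=\lambda t$, where $\lambda\in\Lambda$ and $t$ is a translation. The element $\lambda t$ conjugates the nonabelian group $g(H\cap s^{-n}Hs^n)g^{-1}<\Lambda$ into $\Lambda$, and hence so does $t$. By (ii), $t=1$. Thus $gs^ng^{-1}\in\Lambda$.

Choose one $n$ that works for $s=a$ and $s=b$. By (Q4) and (1), $ga^ng^{-1}$ is conjugate in $\Lambda$ to a power of $a$, and $gb^ng^{-1}$ to a power of $b$. Comparing the primitive fixed vectors of the linear parts gives $\ell(g)\equiv1\pmod 2$. After multiplying $g$ on the left by an element of $\Lambda$, we may assume $\ell(g)=\operatorname{diag}(\varepsilon_1,\varepsilon_2)$.

Since $\ell$ is injective on $\Lambda$, we then have
$$ga^ng^{-1}=a^{\varepsilon_1\varepsilon_2n},\qquad gb^ng^{-1}=b^{\varepsilon_1\varepsilon_2n}.$$
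The $(2,3)$ entry of the first equation reads $\varepsilon_2n=\varepsilon_1\varepsilon_2n$. The $(1,3)$ entry of the second reads $2\varepsilon_1n=2\varepsilon_1\varepsilon_2n$. So $g$ is a translation, and $g=1$ by (ii).

*Proof of 2.* Let $k$ be the cyclic permutation matrix sending the third basis vector to the second. Every element of $k\Lambda k^{-1}$ has second row $(0,1,0)$. An element of $\Lambda$ with this second row has linear part $\bar a^n$ for some $n$, so it equals $a^n$. But $a^n$ has second row $(0,1,n)$, so $n=0$.

*Proof of 3.* The only $a$-invariant line in $\mathbb Q^3$ is the first axis, and $b$ moves it. So $\Lambda$ preserves no line, whereas its inverse transpose preserves the third axis. Apply (Q2). ∎

## 4. Commutants and intertwiners

Fix $Y$ as in Theorem 2. Put $A=A(Y)$, $M=A\rtimes\Gamma$ and $P=L\Gamma$. Let $B\subset A$ consist of the functions of the coordinate $o$, so that $B=L^\infty(Y)$ with the given action of $\Lambda$. In any crossed product we denote the action by $\sigma$ and write Fourier series as $x=\sum_gx(g)u_g$.

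**Lemma 4.** *If $\Sigma$ is a nontrivial normal subgroup of $\Lambda$, then $(L\Sigma)'\cap M=B^\Sigma$. Moreover $P'\cap M=\mathbb C$. In particular, $L\Lambda\subset P\subset M$ are II₁ factors.*

*Proof.* Let $x$ commute with $L\Sigma$. The square summable function $g\mapsto\|x(g)\|_2$ is constant on $\Sigma$-conjugacy classes. By Lemma 3, $x\in A^\Sigma$. After subtracting $E_B(x)\in B^\Sigma$, we may assume $E_B(x)=0$.

By Lemma 3 and (Q5), there are $h_n\in\Sigma$ such that
$$h_nF\cap F=\emptyset\quad\text{for each finite }F\subset I\setminus\{o\}\text{ and all large }n.\tag{2}$$
If $f\in A$ depends on finitely many coordinates and $E_B(f)=0$, then $\tau(f^*\sigma_{h_n}(f))=0$ for large $n$. By approximation, $\|x\|_2^2=\tau(x^*\sigma_{h_n}(x))\to0$. So $x=0$.

Finally, $P'\cap M\subset B\cap\sigma_k(B)=\mathbb C$. ∎

**Lemma 5.** *There is no nonzero normal $*$-homomorphism $\psi:P\to M_m(A\rtimes\Lambda)$.*

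*Proof.* Suppose there is one. Put $N=M_m(A)\rtimes\Lambda$ and $p=\psi(1)$. The II₁ factor $\psi(P)$ has no nonzero $*$-homomorphism into a matrix algebra over the abelian algebra $A$. By (Q1), it contains unitaries $w_n$ with $\|w_n(\lambda)\|_2\to0$ for every $\lambda\in\Lambda$.

Let $(\pi_\rho,H_\rho,\xi_\rho)$ be the cyclic representation given by (Q3). Make $L^2(N)\otimes H_\rho$ an $N$-bimodule: $fu_\lambda$ acts on the left by $fu_\lambda\otimes\pi_\rho(\lambda)$ for $f\in M_m(A)$, and $N$ acts on the right on the first leg. The vector $\eta_\rho=1\otimes\xi_\rho$ satisfies
$$\|x\eta_\rho-\eta_\rho x\|^2=2\sum_{\lambda}(1-\rho^{|\lambda|})\|x(\lambda)\|_2^2\qquad(x\in N).\tag{3}$$
This tends to $0$ as $\rho\to1$. By property (T), for some $\rho<1$ there is a vector $\eta$ that commutes with all the unitaries $\psi(u_g)+1-p$ and satisfies $\|\eta-\eta_\rho\|\le\|p\|_2/2$.

These unitaries converge weakly to $1-p$ as $g\to\infty$, so $\eta$ commutes with $\psi(P)$. Hence for $x=w_n$ the left side of (3) is at most $\tau(p)$. The right side tends to $2\tau(p)$, because $\rho^{|\lambda|}$ vanishes at infinity. This is a contradiction. ∎

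Let $N\subset\tilde N$ be tracial von Neumann algebras, and let $w_n\in\tilde N$ be unitaries. Approximating one variable at a time gives the following.

**(D)** If $\|E_N(x^*w_ny)\|_2\to0$ for all $x,y$ in a set $\mathcal S\subset\tilde N$, then the same holds for all $x,y\in\tilde N$ in the $\|\cdot\|_2$-closed span of $\mathcal SN$.

Call $(w_n)$ a *mixing sequence* for $N\subset\tilde N$ if $w_n\in N$ and this convergence holds for all $x,y\in\ker E_N$.

**Lemma 6.**

1. *Let $(w_n)$ be a mixing sequence for $N\subset\tilde N$. If $z\in M_{1,m}(\tilde N)$ satisfies $w_nz=zw_n'$ for contractions $w_n'\in M_m(N)$, then $z\in M_{1,m}(N)$.*
2. *Let $Q,R$ be subfactors of a II₁ factor $N$, such that $Q\subset N$ and $R\subset N$ both have mixing sequences. If $Q\prec_NR$ and $R\prec_NQ$, then $Q=uRu^*$ for a unitary $u\in N$.*

*Proof.* 1. The row $y=z-E_N(z)$ satisfies the same relation. So $E_N(y^*y)=w_n'^*E_N(y^*w_ny)\to0$, and $y=0$.

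2. By part 1, $Q$ and $R$ have trivial relative commutant in $N$. Take nonzero rows $z=(z_i)$ and $y=(y_j)$ as in (Q1):
$$xz=z\psi(x)\quad(x\in Q),\qquad xy=y\varphi(x)\quad(x\in R),$$
where $\psi$ has entries in $R$ and $\varphi$ has entries in $Q$. Then $zz^*$ commutes with $Q$, and $yy^*$ with $R$. After rescaling, $zz^*=yy^*=1$.

The row $(y_jz_i)_{j,i}$ intertwines each $x\in R$ with the matrix $(\mathrm{id}\otimes\psi)\varphi(x)$ over $R$. By part 1, $y_jz_i\in R$. Likewise $z_iy_j\in Q$.

Put $\mathcal H=\sum_iz_iR$ and $\mathcal K=\sum_jy_jQ$. Then $Q\mathcal H\subset\mathcal H$ and $R\mathcal K\subset\mathcal K$, so $\mathcal{KH}\subset R$ and $\mathcal{HK}\subset Q$. For $x\in\mathcal H$ we have $x^*=\sum_jy_j(xy_j)^*\in\mathcal K$. Therefore
$$\mathcal H^*\mathcal H\subset R,\qquad\mathcal H\mathcal H^*\subset Q.$$
In particular $z^*z$ is a projection in a matrix algebra over the factor $R$, with $(\mathrm{Tr}\otimes\tau)(z^*z)=1$. So $z^*z=v^*v$ for a row $v$ over $R$. Then $u=zv^*\in\mathcal H$ is a unitary with $u^*Qu\subset R$ and $uRu^*\subset Q$. ∎

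**Lemma 7.**

1. *Let $D$ be $\mathbb C$ or $A$, and let $\Lambda\curvearrowright Y'$ be any pmp action. Put $N=D\rtimes\Gamma$ and $\tilde N=(D\mathbin{\bar\otimes}A(Y'))\rtimes\Gamma$. If $Q\subset N$ is a unital von Neumann subalgebra with $Q\not\prec_ND\rtimes\Lambda$, then $Q$ contains a mixing sequence for $N\subset\tilde N$. In particular $Q'\cap\tilde N\subset N$.*
2. *The inclusions $P\subset M$ and $L\Lambda\subset P$ have mixing sequences.*

*Proof.* 1. By (Q1), there are unitaries $w_n\in Q$ such that $\sum_{g:\,gi=j}\|w_n(g)\|_2^2\to0$ for all $i,j\in I$. Let $f,f'\in A(Y')$ have mean zero and depend only on the coordinates in a finite set $F$. Then
$$E_N(f^*w_nf')=\sum_g\tau(f^*\sigma_g(f'))\,w_n(g)u_g.$$
Only those $g$ with $gF\cap F\ne\emptyset$ contribute, so this tends to $0$ in $\|\cdot\|_2$. By (D), the sequence is mixing. The last assertion follows from Lemma 6(1).

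2. Lemma 5 gives $P\not\prec_PL\Lambda$, so part 1 applies with $D=\mathbb C$, $Y'=Y$ and $Q=P$. For $L\Lambda\subset P$, take $h_n\in\Lambda$ as in (2). If $g,g'\notin\Lambda$, then $E_{L\Lambda}(u_g^*u_{h_n}u_{g'})=0$ for large $n$. Apply (D). ∎

## 5. Proof of Theorem 2

Let $e\in B$ be the $\Lambda$-invariant function equal to $2$ at $*$ and to $-1$ on $Z$. For $i=go$ put $e_i=\sigma_g(e)$. The $e_i$ are independent, have mean zero, and satisfy $u_ge_i=e_{gi}u_g$.

For $v\in P$ and $i\in I$, put $v_i=\sum_{g:\,go=i}v(g)u_g$. If $i=ho$, then $v_i=u_hE_{L\Lambda}(u_h^*v)$. Hence
$$v_i\in P,\qquad v_ie=e_iv_i,\qquad v_iv_i^*\in L\Gamma_i,$$
and $v=\sum_iv_i$ is an orthogonal sum in $L^2(P)$.

**Lemma 8.** *If $v\in P$ and $vev^*$ commutes with $e_j$, then $v_iv^*\in L\Gamma_j$ for all $i\in I$.*

*Proof.* Fix $g$ with $gj\ne j$, and put $c_i=(v_iv^*)(g)\in\mathbb C$. We must show that every $c_i$ is $0$.

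Since $vev^*=\sum_ie_iv_iv^*$ in $L^2(M)$, its Fourier coefficient at $g$ is $f=\sum_ic_ie_i$. Commutation with $e_j$ gives $f\cdot(e_j-e_{gj})=0$. So $f$ vanishes on the two events $(e_j,e_{gj})=(2,-1)$ and $(e_j,e_{gj})=(-1,2)$. Averaging $f$ over them gives
$$2c_j-c_{gj}=0,\qquad -c_j+2c_{gj}=0.$$
Thus $c_j=c_{gj}=0$. Now $f$ is independent of these events of positive measure and vanishes on them. So $f=0$, and every $c_i$ is $0$. ∎

Let $\alpha\in\operatorname{Aut}(M)$. In Steps 1–3 we modify $\alpha$ by inner automorphisms.

### Step 1. We may assume $\alpha(P)=P$.

Put $Q=\alpha(P)$. Let $\Lambda$ act trivially on $[0,1]$, put $C=A([0,1])$, and consider
$$\tilde M=M(Y\times Y\times[0,1])=(A\mathbin{\bar\otimes}A\mathbin{\bar\otimes}C)\rtimes\Gamma.$$
Embed $M$ in $\tilde M$ using the first copy of $A$. By Lemma 5, $Q\not\prec_MA\rtimes\Lambda$. So Lemmas 7(1) and 4 give
$$Q'\cap\tilde M=Q'\cap M=\mathbb C.\tag{4}$$

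For $t\in[0,1]$, let $T_t$ exchange the first two coordinates of $Y\times Y\times[0,1]$ when the third is less than $t$, and do nothing otherwise. Then $\theta_t=\beta_{T_t}$ is a continuous path in $\operatorname{Aut}(\tilde M)$. It satisfies $\theta_0=\mathrm{id}$, and $M_1:=\theta_1(M)$ is the crossed product of the second copy of $A$.

Let $\Gamma$ act on $L^2(\tilde M)$ by $\xi\mapsto\theta_s(\alpha(u_g))\,\xi\,\theta_t(\alpha(u_g))^*$. By property (T) and uniform continuity, the projection $\xi$ of $1$ onto the invariant vectors is nonzero whenever $|s-t|$ is small enough. It lies in the closed convex hull of the orbit of $1$, hence in $\tilde M$, and
$$\theta_s(x)\xi=\xi\theta_t(x)\qquad(x\in Q).$$
So $\xi^*\xi$ commutes with $\theta_t(Q)$, and by (4), $\xi$ is a multiple of a unitary. Multiplying these unitaries along a fine partition of $[0,1]$ gives a unitary $w\in\tilde M$ with $w^*xw=\theta_1(x)$ for all $x\in Q$.

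Suppose $Q\not\prec_MP$, and take unitaries $w_n\in Q$ as in (Q1). For $x=f\otimes1\otimes c$ and $y=f'\otimes1\otimes c'$ we have
$$E_{M_1}(x^*w_ny)=\sum_g\tau(c^*\sigma_g(c'))\,\tau\big(f^*w_n(g)\sigma_g(f')\big)\,u_g.$$
Its $2$-norm is at most $\|c\|\,\|c'\|\,\|E_P(f^*w_nf')\|_2$, which tends to $0$. By (D), $\|E_{M_1}(w^*w_nw)\|_2\to0$. This is absurd, since $w^*w_nw=\theta_1(w_n)$ is a unitary in $M_1$.

Hence $\alpha(P)\prec_MP$. The same argument for $\alpha^{-1}$ gives $P\prec_M\alpha(P)$. By Lemmas 7(2) and 6(2), $\alpha(P)$ and $P$ are unitarily conjugate.

### Step 2. We may also assume $\alpha(L\Lambda)=L\Lambda$ and $\alpha(e)=e$.

The element $\alpha(e)$ commutes with $\alpha(L\Lambda)\subset P$ and does not lie in $P$. So Lemma 7(1), with $D=\mathbb C$, gives $\alpha(L\Lambda)\prec_PL\Lambda$. The same argument for $\alpha^{-1}$ gives $L\Lambda\prec_P\alpha(L\Lambda)$. By Lemmas 7(2) and 6(2), after conjugating by a unitary of $P$ we have $\alpha(L\Lambda)=L\Lambda$.

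Now $\alpha$ preserves $(L\Lambda)'\cap M=B^\Lambda=\mathbb C1+\mathbb Ce$. The two minimal projections of this algebra have traces $1/3$ and $2/3$. So $\alpha(e)=e$.

### Step 3. We may assume that $\alpha$ is the identity on $P$.

Take $k$ from Lemma 3 and put $v=\alpha(u_k)$. Choose $h\in\Gamma$ with $v(h)\ne0$, and put $j=ho$. We first show that
$$\Lambda\cap\Gamma_j=\{1\}.\tag{5}$$
For $x,y\in L\Lambda$ we have $\tau(v^*xvy)=\tau(x)\tau(y)$, because this holds for $u_k$ in place of $v$. Suppose $1\ne s\in\Lambda\cap\Gamma_j$, and put $t=h^{-1}sh\in\Lambda$. Since $s$ has infinite order, the vectors $u_s^nvu_t^{-n}$, $n\in\mathbb Z$, are orthonormal. But they all have Fourier coefficient $v(h)\neq0$ at $h$. This contradicts Bessel's inequality and proves (5).

The element $vev^*=\alpha(e_{ko})$ commutes with $\alpha(e)=e_o$. By Lemma 8, the nonzero element $x=v_jv^*$ lies in $L\Lambda$. Moreover
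$$xx^*=v_jv_j^*\in L\Lambda\cap L\Gamma_j=\mathbb C.$$
So $w=x/\|x\|$ is a unitary in $L\Lambda$. Since $wv$ is a multiple of $v_j$, we have $wvev^*w^*=e_j$. Replace $\alpha$ by $\operatorname{Ad}w\circ\alpha$. The conclusions of Steps 1 and 2 still hold, and now
$$\alpha(e_o)=e_o,\qquad\alpha(e_{ko})=e_j.$$

Let $g\in\Gamma$ and put $y=\alpha(u_g)$. Then $yey^*=\alpha(e_{go})$ commutes with both $e_o$ and $e_j$, as all three lie in the abelian algebra $\alpha(A)$. By Lemma 8 and (5), every $y_iy^*$ is a scalar. So the $y_i$ are mutually orthogonal multiples of $y$. Hence $y=y_i$ for a single $i$, and $\alpha(e_{go})=e_i$.

As $g$ was arbitrary, $\alpha$ maps the set $\{e_i\mid i\in I\}$ into itself. In particular $ye_jy^*=\alpha(e_{gko})=e_{i'}$ for some $i'$. Thus every $s\in\Gamma$ with $y(s)\ne0$ satisfies $so=i$ and $sj=i'$. By (5), there is only one such $s$.

We have shown that $\alpha(u_g)=\chi(g)u_{\delta(g)}$, with $\chi(g)\in\mathbb T$ and $\delta(g)\in\Gamma$. Necessarily $\chi$ is a character, and $\delta$ is an automorphism of $\Gamma$ with $\delta(\Lambda)=\Lambda$. Since $\Gamma$ is perfect, $\chi=1$. By Lemma 3, $\delta$ is inner. One more unitary conjugation makes $\alpha$ the identity on $P$.

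### Step 4. Conclusion.

Let $\Sigma\ne\{1\}$ be the kernel of $\Lambda\curvearrowright Z$. By Lemma 4, $B=(L\Sigma)'\cap M$, so $\alpha(B)=B$. The restriction $\alpha|_B$ preserves the trace and commutes with $\Lambda$, so it is given by some $T\in\operatorname{Aut}_\Lambda(Y)$. Since $B$ and $P$ generate $M$, we get $\alpha=\beta_T$.

If $\beta_T=\operatorname{Ad}w$, then $w\in P'\cap M=\mathbb C$, so $T=\mathrm{id}$. Therefore
$$\operatorname{Aut}(M)=\operatorname{Inn}(M)\rtimes\operatorname{Aut}_\Lambda(Y).$$

Finally, suppose $\operatorname{Ad}w_n\circ\beta_{T_n}\to\mathrm{id}$. Then $\|[w_n,u_g]\|_2\to0$ for all $g\in\Gamma$. Property (T) and $P'\cap M=\mathbb C$ give $\|w_n-\tau(w_n)\|_2\to0$. So $\operatorname{Ad}w_n\to\mathrm{id}$, and hence $T_n\to\mathrm{id}$.

Thus the projection $\operatorname{Aut}(M)\to\operatorname{Aut}_\Lambda(Y)$ is continuous, and it has the continuous section $\beta$. Its kernel $\operatorname{Inn}(M)$ is closed, which means that $M$ is full, and $\operatorname{Out}(M)\cong\operatorname{Aut}_\Lambda(Y)$ as topological groups. ∎

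## 6. All centralizer groups

Theorem 2 also gives the more general result of [De, PV2]. Let $\mathcal G$ be a countable group of pmp automorphisms of a standard probability space $W$. Choose a sequence $(S_m)_{m\ge1}$ of automorphisms of $W^2$ that lists the flip and the maps $g\times\mathrm{id}$, $g\in\mathcal G$, each infinitely often.

Let $a$ act on $Z=W^{\mathbb Z}$ by the shift. Let $b$ apply $S_m$ to the coordinates $(4^m,4^m+1)$ for every $m$, and fix the other coordinates. The action is ergodic, and $[b,a^2ba^{-2}]$ acts trivially.

As in Section 2, each $S_m$, acting on any one pair of adjacent coordinates, is a limit of conjugates of $b$. So every $T\in\operatorname{Aut}_\Lambda(Z)$ commutes with all finitary permutations of the coordinates, and with $\mathcal G$ acting on the coordinate $0$.

The functions invariant under the finitary permutations fixing $0$ are exactly the functions of the coordinate $0$ (compare [V, Lemma 5.2]). So $T$ preserves this algebra. As $T$ commutes with the shift, $T=T_0^{\mathbb Z}$ with $T_0$ in the centralizer of $\mathcal G$. Conversely, every such map commutes with $a$ and $b$. By Theorem 2, the centralizer of $\mathcal G$ is the outer automorphism group of a full II₁ factor with separable predual.
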